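\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\nm}{{\lVert\cdot\rVert}}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\bH}{\mathbf H}
\newcommand{\bI}{\mathbf I}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\spn}[1]{\langle #1\rangle}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\ad}{ad}

\title{The second-order term for unit distances in arbitrary norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

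\begin{document}

\begin{abstract}
Let $c_2=2$ and $c_d=2+\frac1{d-1}$ for $d\geq3$. We prove that every norm on $\R^d$ admits $n$ points spanning at least $\frac d2n(\log_2n-c_d\log_2\log_2n)-O(n)$ unit distances, and that for some norm this is sharp up to the $O(n)$ term. We also show that for a typical norm on $\R^d$ the maximum number of unit distances is $\frac d2n(\log_2n-2\log_2\log_2n)+O(n)$. In particular, typical norms do not minimize the number of unit distances when $d\geq3$.
\end{abstract}

\maketitle

\section{Introduction}

For a norm $\nm$ on $\R^d$, let $U_\nm(n)$ be the largest number of pairs at distance $1$ among $n$ points. Erd\H os \cite{Erd46} asked for the growth of this function in the Euclidean plane and predicted the answer $n^{1+o(1)}$. The prediction was refuted in 2026 by a construction of OpenAI (see \cite{Alo26}), which Sawin \cite{Saw26} sharpened to give $n^{1.014}$ unit distances for infinitely many $n$. The classical upper bound is $O(n^{4/3})$ \cite{SST84}, and a power saving has recently been announced \cite{OAI26}.

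Other norms can have far fewer unit distances, and one may ask how small $U_\nm(n)$ can be. Matou\v sek \cite{Mat11} proved the bound $O(n\log n\log\log n)$ for most norms on $\R^2$, in the Baire category sense recalled in Section~\ref{sec:prelim}. Alon, Buci\'c, and Sauermann found the right order of magnitude in every dimension.

\begin{thm}[{\cite[Theorem 1.1]{ABS25}}]\label{thm:abs}
For $d\geq2$, most norms on $\R^d$ satisfy $U_\nm(n)\leq\frac d2n\log_2n$.
\end{thm}

They also proved a lower bound for all norms with leading constant $\frac{d-1}2$. Greilhuber, Schildkraut, and Tidor raised this to the optimal constant.

\begin{thm}[{\cite[Theorem 1.4]{GST24}}]\label{thm:gst}
For $d\geq2$, every norm on $\R^d$ satisfies $U_\nm(n)\geq(\frac d2-o(1))n\log_2n$.
\end{thm}

Our main result replaces the $o(1)$ by the best possible second-order term. Set
\[c_2=2\qquad\text{and}\qquad c_d=2+\frac1{d-1}\quad\text{for }d\geq3.\]

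\begin{thm}\label{thm:main}
Let $d\geq2$. Every norm $\nm$ on $\R^d$ satisfies
\[U_\nm(n)\geq\frac d2n\left(\log_2n-c_d\log_2\log_2n\right)-O_\nm(n).\]
Conversely, there is a norm on $\R^d$, with real-analytic unit sphere, such that
\[U_\nm(n)\leq\frac d2n\left(\log_2n-c_d\log_2\log_2n\right)+O(n).\]
\end{thm}

Tracking the errors in \cite{GST24} gives the lower bound with $3d-2$ in place of $c_d$. The implied constant there is independent of the norm, whereas ours depends on the norm when $d\geq3$. For $d=2$ the planar construction in \cite[Section 2]{GST24} turns out to be optimal, and the new content is the upper bound. To our knowledge, no norm was previously known to beat Theorem~\ref{thm:abs} by a superlinear term.

Our second result determines the answer for typical norms to the same precision.

\begin{thm}\label{thm:typical}
For $d\geq2$ and most norms $\nm$ on $\R^d$,
\[U_\nm(n)=\frac d2n\left(\log_2n-2\log_2\log_2n\right)+O_d(n).\]
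\end{thm}

So typical norms have the fewest unit distances, up to $O(n)$, in the plane but in no higher dimension. We do not determine the linear term in either theorem.

The main work is in the upper bounds. They require us to understand sets that are nearly extremal for the edge-isoperimetric inequality in $d$ different bases at once. Stability in a single basis has been studied by Keevash and Long \cite{KL17}, among others, and Aaronson and Nguyen \cite{AN14} studied linear maps that preserve a large part of the hypercube. We do not use these results, and argue directly with entropy.

\subsection*{Notation}
Logarithms are to base $2$, and $[k]=\{1,\ldots,k\}$. We write $\spn A$ for the span of $A\subset\R^d$ over $\Q$. For a finite nonempty $S\subset\R^d$, the average degree of the unit distance graph on $S$ is denoted $\ad(S)$. Implied constants depend only on $d$ unless we say otherwise.

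\section{Warm-up: \texorpdfstring{$d=2$}{d=2}}

This section explains informally where the second-order term comes from. The planar construction of \cite{GST24} uses unit vectors $p_i$ and $q_i=p_i+iv$ for $i\in[m]$, and the set
\[S=\{0,p_1\}+\cdots+\{0,p_m\}+\{0,v,\ldots,(N-1)v\}.\]
If no two sums coincide, then $|S|=2^mN$ and $\ad(S)\approx2m-m^2/(2N)$. Compared with the bound $2\log|S|$ from Theorem~\ref{thm:abs}, we lose $2\log N$ because the long progression contains no unit distances of its own, and $m^2/(2N)$ because it has ends. The best choice is $N\approx m^2$, which gives the coefficient $2$.

We show that every set pays both costs. For a typical norm, the unit vectors occurring in $S$ split into two $\Q$-independent families. If $\ad(S)$ is close to $2\log|S|$, then $S$ looks locally like a hypercube with respect to each family. We deduce that the families can be paired off as $(p_i,q_i)$, with $p_i$ parallel to $q_i$ modulo a small subspace. After passing to a suitable subset of $S$, both $p_i$ and $q_i$ give nearly perfect matchings between the same two halves of $S$. Thus $S$ is nearly invariant under each $q_i-p_i$, and these differences play the role of the vectors $iv$.

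For $d\geq3$ the pairs become $d$-tuples. A strictly convex sphere has no three collinear points, so the long progression must now have rank at least $2$. We show that rank $2$ is enough, by inscribing planar lattice $d$-gons in the unit sphere. If the polygons have width $s$, the progression has about $(ms)^2$ points. A typical sphere contains many translates of a single polygon, so $s$ can be bounded. In the worst case we need $\Omega(m)$ different polygons, which forces $s^{2(d-1)}\approx m$ and gives the coefficient $2+\frac1{d-1}$.

\section{Preliminaries}\label{sec:prelim}

Let $\cB_d$ be the space of unit balls of norms on $\R^d$, with the Hausdorff metric, and let $\nm_B$ be the norm with unit ball $B$. A property holds for \emph{most norms} if it holds on a countable intersection of dense open subsets of $\cB_d$. A norm is \emph{strictly convex} if its unit sphere contains no segment. As in \cite{GST24}, vectors $u_1,\ldots,u_k$ are \emph{non-overlapping} if the $2k$ vectors $\pm u_i$ are distinct.

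\begin{defn}
A norm on $\R^d$ is \emph{sparse} if $|\cU|\leq d\dim_\Q\spn\cU$ for every finite non-overlapping set $\cU$ of unit vectors.
\end{defn}

A sparse norm is strictly convex, since a segment contains infinitely many rational combinations of its endpoints. We use the two inputs behind Theorem~\ref{thm:abs}.

\begin{thm}[{\cite{ABS25}; see also \cite[Section 2.1]{ABD26}}]\label{thm:sparse}
For $d\geq2$, most norms on $\R^d$ are sparse.
\end{thm}

\begin{thm}[Edmonds \cite{Edm65}]\label{thm:edmonds}
A finite family of vectors can be partitioned into $k$ independent subfamilies if and only if every subfamily of rank $r$ has at most $kr$ members.
\end{thm}

Section~\ref{sec:lower} proves the lower bound in Theorem~\ref{thm:main}. The remaining sections prove the following three statements.

\begin{prop}\label{prop:upper}
For $d\geq2$, every sparse norm on $\R^d$ satisfies
\[U_\nm(n)\leq\frac d2n(\log n-c\log\log n)+O(n)\]
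with $c=2$. If its unit distance graph contains no $K_{d,M}$, then this holds with $c=c_d$ and an implied constant depending on $d$ and $M$.
\end{prop}

\begin{prop}\label{prop:analytic}
For $d\geq2$, there is a sparse norm on $\R^d$ with real-analytic unit sphere whose unit distance graph contains no $K_{d,M}$, for some $M$.
\end{prop}

\begin{prop}\label{prop:typical}
For $d\geq3$, most norms on $\R^d$ satisfy $U_\nm(n)\geq\frac d2n(\log n-2\log\log n)-O(n)$.
\end{prop}

Propositions~\ref{prop:upper} and~\ref{prop:analytic} give the second half of Theorem~\ref{thm:main}. Theorem~\ref{thm:sparse} and Proposition~\ref{prop:upper} give the upper bound in Theorem~\ref{thm:typical}. Its lower bound is Proposition~\ref{prop:typical} for $d\geq3$. For $d=2$ it is part of Theorem~\ref{thm:main}, whose proof gives an absolute constant in the plane.

\section{Constructions in all dimensions}\label{sec:lower}

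Fix a norm with unit ball $B$. Let $D(n)$ be the maximum of $\ad(S)$ over sets of \emph{at most} $n$ points.

\begin{lemma}\label{lem:all-n}
Let $c\geq0$. If $D(n)\geq d(\log n-c\log\log n)-O(1)$ for all large $n$, then
\[U_\nm(n)\geq\frac d2n(\log n-c\log\log n)-O(n).\]
\end{lemma}

\begin{proof}
Suppose $D(n)$ is attained by a set of $k$ points. Taking a disjoint union gives $U_\nm(n)\geq U_\nm(n-k)+kD(n)/2$. As $D$ is nondecreasing, induction gives $U_\nm(n)\geq\frac12\sum_{i\leq n}D(i)$. Now use $\log n!=n\log n-O(n)$.
\end{proof}

A \emph{box} of rank $r$ and width $s\geq1$ is a set $\{b_1w_1+\cdots+b_rw_r:b_l\in\{0,\ldots,s\}\}$, where $w_1,\ldots,w_r\in\R^d$ are arbitrary. The next lemma is a form of \cite[Lemmas 4.4 and 4.5]{GST24}.

\begin{lemma}\label{lem:box}
If $K$ non-overlapping unit vectors are covered by $m$ translates of a box of rank $r$ and width $s$, then $D(2^m(ms)^r)\geq K(1-r/m)$.
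\end{lemma}

\begin{proof}
Let $p_1,\ldots,p_m$ be the translations, and put
\[S=\sum_{i=1}^m\{0,p_i\}+\sum_{l=1}^r\{0,\ldots,ms-1\}w_l.\]
For a finite set $Y$, the sequence $|Y+\{0,\ldots,k-1\}w|$, $k\geq0$, starts at $0$ and has nonincreasing increments $|Y\setminus(Y-\{1,\ldots,k\}w)|$. So shortening one summand of such a sumset from $k$ terms to $k-b$ terms retains at least a $1-b/k$ fraction of its points. For $u=p_i+\sum b_lw_l$, shorten the summand of $p_i$ by $1$ and that of each $w_l$ by $b_l$. The result lies in $S\cap(S-u)$, so $|S\cap(S-u)|\geq\frac12(1-1/m)^r|S|$. Sum over the $K$ unit vectors.
\end{proof}

A continuous family of inscribed translates of a $d$-point set lets us fit $d+1$ unit vectors in each translate of a box.

\begin{lemma}\label{lem:continuum}
Let $B$ be strictly convex and let $z_1=0,z_2,\ldots,z_d$ be distinct. Suppose $\Gamma$ is a compact connected set with more than one point, and $\Gamma+z_j\subset\partial B$ for all $j$. Then for every $m$ there are $(d+1)m$ non-overlapping unit vectors covered by $m$ translates of a box of rank $d+1$ and width $m$. In particular, the norm is not sparse, and $D(n)\geq(d+1-o(1))\log n$.
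\end{lemma}

\begin{proof}
Since $\Gamma$ is infinite, we can choose $p_0\in\Gamma$ and then $q\in\partial B$ so that $p_0+z_1,\ldots,p_0+z_d,q$ are non-overlapping. Put $w=q-p_0$. For $p$ near $p_0$, the point $p+w/2$ is interior to $B$. The ray from it in direction $w$ meets $\partial B$ at a point $p+\lambda(p)w$, where $\lambda$ is continuous and $\lambda(p_0)=1$. Every neighborhood of $p_0$ contains a compact connected subset of $\Gamma$ with more than one point \cite[Corollary 5.5]{Nad92}, so we may assume that $\Gamma$ lies very close to $p_0$.

The set $\lambda(\Gamma)$ is a point or an interval. In either case there are distinct $p_1,\ldots,p_m\in\Gamma$ and reals $\lambda_0,\lambda_1$ with $\lambda(p_i)=\lambda_0+i\lambda_1$. The unit vectors $p_i+\lambda(p_i)w$ are distinct, as otherwise $\partial B$ would contain three collinear points. Together with the vectors $p_i+z_j$, they form $d+1$ groups of $m$ distinct vectors, clustered around $d+1$ non-overlapping vectors. Hence they are non-overlapping. Use the box generated by $z_2,\ldots,z_d,\lambda_0w,\lambda_1w$. The last assertions follow because these unit vectors have rank at most $m+d+1$, and from Lemma~\ref{lem:box}.
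\end{proof}

Following \cite{ABS25,GST24}, we find inscribed configurations using dimension theory. We need the following consequence of the Hurewicz theorem \cite[Theorems 1.4.5, 1.8.10 and 1.12.4]{Eng78}: if $\Phi\colon[0,1]^k\to\R^k$ is continuous, then either its image has nonempty interior or some fiber has a connected component with more than one point.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
If $\partial B$ contains a segment, then two short parallel segments span a complete bipartite graph and $U_\nm(n)\geq\lfloor n^2/4\rfloor$. So assume $B$ is strictly convex. By Lemma~\ref{lem:all-n}, it suffices to bound $D(n)$.

For $d=2$ we use the construction of \cite{GST24}. The length of the horizontal chord of $B$ varies continuously from some $w>0$ at height $0$ to zero at the top of $B$. Take chords above the axis of lengths $iw/(m+1)$ for $i\in[m]$. Their $2m$ endpoints are non-overlapping and are covered by $m$ translates of a box of rank $1$ and width $m$. Thus $D(2^mm^2)\geq2m-2$, which suffices.

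Now let $d\geq3$, and allow constants to depend on $B$. Choose $0<\epsilon\leq1$ so that $(0,t,y)$ is interior to $B$ for all $(t,y)\in[0,\epsilon]\times[0,\epsilon]^{d-2}$. Let $\gamma(t,y)$ be the point where the ray from $(0,t,y)$ in direction $e_1$ meets $\partial B$. The map $\gamma$ is continuous. Fix disjoint closed intervals $J_1,\ldots,J_d\subset(0,\epsilon]$ of positive length, and let $\Sigma$ be the set of points $\gamma(t,y)$ with $t\in\bigcup J_j$. It contains no antipodal pair. Identifying $\R^2\times\{0\}$ with $\R^2$, define
\[\Phi\colon J_1\times\cdots\times J_d\times[0,\epsilon]^{d-2}\to(\R^2)^{d-1},\qquad\Phi(t_1,\ldots,t_d,y)=\bigl(\gamma(t_j,y)-\gamma(t_1,y)\bigr)_{j=2}^d.\]
Both sides have dimension $2d-2$. The point $\gamma(t_1,y)$ determines an element of a given fiber. So if a fiber has a nontrivial component, Lemma~\ref{lem:continuum} finishes the proof. We may therefore assume that the image of $\Phi$ contains a ball.

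Put $\Lambda_s=s^{-1}\Z^2\times\{0\}$. For some $\beta>0$ and all large integers $s$, the image contains at least $\beta s^{2d-2}$ points of $\Lambda_s^{d-1}$. These give distinct $d$-element subsets of $\Sigma$, each inside a coset of $\Lambda_s$. Hence
\begin{equation}\label{eq:cosets}
\sum_{Y\in\R^d/\Lambda_s}\binom{|\Sigma\cap Y|}d\geq\beta s^{2d-2}.
\end{equation}
Each set $\Sigma\cap Y$ has at most $s$ points, one for each available value of $t$. It lies in a translate of a fixed box of rank $2$ and width $O(s)$.

Given a large $n$, set $s=\lceil(2\beta^{-1}\log n)^{1/(2d-2)}\rceil$. Suppose first that fewer than $\sqrt s$ cosets contain more than $d$ points of $\Sigma$. They contribute at most $s^{d+1/2}=o(s^{2d-2})$ to \eqref{eq:cosets}, so at least $\log n$ cosets contain exactly $d$ points. Use $m=\lfloor\log n-c_d\log\log n-C\rfloor$ of them in Lemma~\ref{lem:box}. Since $(ms)^2=O((\log n)^{c_d})$, a large constant $C$ gives $D(n)\geq d(m-2)$, as required.

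Otherwise, select $d+1$ points of $\Sigma$ from each of $\lceil\sqrt s\rceil$ cosets. Put $s'=s\lceil\log n\rceil$, so that $\Lambda_s\subset\Lambda_{s'}$, and put $m=\lfloor\log n-5\log\log n\rfloor$. By \eqref{eq:cosets}, at least $\beta(s')^{d-2}\geq2\log n$ cosets of $\Lambda_{s'}$ contain $d$ or more points of $\Sigma$. Choose $m-\lceil\sqrt s\rceil$ of them that avoid the selected points, and select $d$ points from each. Since $(ms')^2=O((\log n)^{9/2})$, Lemma~\ref{lem:box} gives
\[D(n)\geq(dm+\sqrt s)(1-2/m)\geq d\log n.\qedhere\]
\end{proof}

\section{Entropy and edge counts}\label{sec:entropy}

In this section and the next, subspaces are finite-dimensional $\Q$-subspaces of $\R^d$, and dimension and independence are over $\Q$. Fix a set $S$ of $n$ points, put $m=\log n$, and let $X$ be a uniformly random point of $S$. We write $\bH$ for entropy, $\bI$ for mutual information, and $h$ for the binary entropy function. For a subspace $W$, regard the coset $X+W$ as a random variable and define
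\[\rho_W(x)=\log|S\cap(x+W)|,\qquad\phi(W)=\E\rho_W(X)=m-\bH(X+W).\]
For $u\neq0$, a \emph{$u$-edge} is a pair $\{x,x+u\}\subset S$. The \emph{weight} of $u$ is the average degree $a_u=2|S\cap(S-u)|/n<2$ of these edges, and $a(I)=\sum_{u\in I}a_u$. Let $\chi_u$ be the indicator function of the points that lie on a $u$-edge. For $u\notin W$, put
\[\delta(u,W)=\phi(W+\spn u)-\phi(W)-a_u.\]

The cosets of $W+\spn u$ divide $S$ into \emph{cells}, and the cosets of $W$ divide each cell into \emph{layers}. For a cell $C$, let $H_C$ be the entropy of the layer of a uniform point of $C$, let $a_C$ be the average degree of the $u$-edges in $C$, and let $\delta_C=H_C-a_C$. Then $\delta(u,W)=\sum_C\frac{|C|}n\delta_C$. Our first lemma is a stable form of the basic step in the entropy proof of the edge-isoperimetric inequality (see \cite[Chapter 4]{BLM13}).

\begin{lemma}\label{lem:cells}
Every cell has $\delta_C\geq0$. The cells can be classified as active or inactive so that the following hold.
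\begin{enumerate}[(a)]
\item In an inactive cell, $a_C$ and $H_C$ are $O(\delta_C)$.
\item In an active cell, $a_C$ and $H_C$ are $1+O(\delta_C)$. Two layers $C_0,C_1$ are strictly larger than all others. The edges $\{x,x+u\}$ with $x\in C_0$ and $x+u\in C_1$ form a matching that covers more than half of $C$ and misses $O(\delta_C|C|)$ points.
\end{enumerate}
In particular, the proportion of $S$ in active cells is $a_u+O(\delta(u,W))$.
\end{lemma}

\begin{proof}
Let $\pi_1\geq\pi_2\geq\cdots$ be the proportions of the layers, padded with zeros. The layers are arranged along a line. Charge each $u$-edge to an endpoint farthest from the largest layer. No point is charged twice and the largest layer is not charged, so $a_C\leq2(1-\pi_1)$.

The distribution $\pi$ is the mixture of the uniform distributions on $[k]$ with weights $\lambda_k=k(\pi_k-\pi_{k+1})$, and $2(1-\pi_1)=\sum_k\lambda_k(2-2/k)$. Group the terms $k=1,2$ together. Concavity of entropy and the bound $h(x)\geq4x(1-x)$ give
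\[H_C\geq\lambda_2+\frac{\lambda_1\lambda_2}{\lambda_1+\lambda_2}+\sum_{k\geq3}\lambda_k\log k,\]
with the convention $0/0=0$. Since $\log k-2+2/k\geq1/4$ for $k\geq3$, we obtain
\[\delta_C\geq\tfrac14\bigl(1-\max(\lambda_1,\lambda_2)\bigr)\geq0.\]

Call $C$ active if $\delta_C<1/50$ and $\lambda_2\geq\lambda_1$. Part (a) is trivial if $\delta_C\geq1/50$. If $\lambda_1>\lambda_2$, it follows from $a_C\leq2(1-\lambda_1)\leq8\delta_C$. In an active cell $\lambda_2\geq1-4\delta_C$, so $\pi_2>\pi_3$ and
\[1-5\delta_C\leq\lambda_2-\delta_C\leq a_C\leq2-\lambda_2\leq1+4\delta_C.\]
At most $4\delta_C|C|$ points lie outside the two largest layers, and they meet at most $8\delta_C|C|$ edges. The other edges form a matching that covers at least $(1-21\delta_C)|C|$ points. This proves (b).
\end{proof}

\begin{lemma}\label{lem:super}
If $W\subset W'$ and $u\notin W'$, then $0\leq\delta(u,W)\leq\delta(u,W')$. Consequently, if $I$ is independent modulo $W$, then
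\begin{equation}\label{eq:basic}
\phi(W)+a(I)+\sum_{u\in I}\delta(u,W)\leq\phi(W+\spn I)\leq m.
\end{equation}
\end{lemma}

\begin{proof}
We have $(W+\spn u)\cap W'=W$. So, given $X+W+\spn u$, the cosets $X+W$ and $X+W'$ determine each other. Therefore
\[a_u+\delta(u,W)=\bH(X+W'\mid X+W+\spn u)\leq\bH(X+W'\mid X+W'+\spn u)=a_u+\delta(u,W').\]
To get \eqref{eq:basic}, add the vectors of $I$ to $W$ one at a time.
\end{proof}

Let $S_0(u,W)$ be the union of the layers $C_0$ of the active cells. Membership of $x\in S$ in this set depends only on $x+W$.

\begin{lemma}\label{lem:local}
Let $u\notin W$.
\begin{enumerate}[(a)]
\item $\E|(\rho_{W+\spn u}-\rho_W-\chi_u)(X)|=O(\delta(u,W))$.
\item The sets $S_0(u,W)$ and $S\cap(S-u)$ differ in $O(\delta(u,W)n)$ points.
\item Suppose $W+\spn{u'}=W+\spn u$ and a cell $C$ is active for both $u$ and $u'$. Then $u'\equiv\pm u$ modulo $W$. If $v=u'-u\in W$, then $|C\setminus(C-v)|=O((\delta_C+\delta_C')|C|)$, where $\delta_C'$ is defined using $u'$.
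\end{enumerate}
\end{lemma}

\begin{proof}
The function $\iota=\rho_{W+\spn u}-\rho_W$ is nonnegative and has mean $H_C$ on $C$. On an inactive cell, $|\iota-\chi_u|$ has mean at most $H_C+a_C=O(\delta_C)$. At the matched points of an active cell, $\chi_u=1$ and $\iota=1+O(\delta_C)$. Since $H_C=1+O(\delta_C)$, the unmatched points contribute $O(\delta_C)$ to the mean of $\iota$, and they also contribute $O(\delta_C)$ to the mean of $\chi_u$. This proves (a).

For (b), only $O(\delta(u,W)n)$ points of $S_0(u,W)$ are unmatched, and only $O(\delta(u,W)n)$ of the $u$-edges lie outside the matchings.

For (c), both matchings join the two largest layers, so $u'\equiv\pm u$. If $u'\equiv u$, the labels $C_0,C_1$ agree. Consider the path $x,x+u',x+v$ for $x\in C_0$, and the path $x,x-u,x+v$ for $x\in C_1$. For all but $O((\delta_C+\delta_C')|C|)$ points $x$, both steps are matching edges.
\end{proof}

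By \eqref{eq:basic}, a set that is independent modulo $W$ has weight at most $\bH(X+W)$. Two jointly independent sets cannot both come close to this bound, unless their span is wasteful.

\begin{lemma}\label{lem:two}
There is an absolute constant $\eta_0>0$ with the following property. Let $I,I'$ be disjoint and each independent modulo $W$, and let $I\cup I'$ be independent. Then
\[a(I\cup I')\leq(2-\eta_0)\bH(X+W)+O(\Delta),\qquad\text{where }\Delta=\phi(\spn{I\cup I'})-a(I\cup I').\]
\end{lemma}

\begin{proof}
Write $I\cup I'=\{u_1,\ldots,u_k\}$, $W_i=\spn{u_1,\ldots,u_i}$, $Y=X+W$, and $A=a(I\cup I')$. Put $\epsilon_i=\delta(u_i,W_{i-1})+\delta(u_i,W)$. The first terms sum to $\Delta$. Applying \eqref{eq:basic} to $I$ and to $I'$ therefore gives
\[\sum_i\epsilon_i\leq\Delta+2\bH(Y)-A.\]

Fix $i$ and condition on $X$ lying in an active cell $C$ for $(u_i,W_{i-1})$. The indicator of $X\in C_0$ is a function of $X+W_{i-1}$ and has entropy $1-O(\delta_C)$. The indicator of $X\in S_0(u_i,W)$ is a function of $Y$. Let $p_C$ be the conditional probability that the two indicators differ. By Fano's inequality, the conditional mutual information between $Y$ and $X+W_{i-1}$ is at least
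\[1-O(\delta_C)-h(p_C)\geq\tfrac34-O(\delta_C+p_C).\]
Two applications of Lemma~\ref{lem:local}(b) give $\sum_C\frac{|C|}np_C=O(\epsilon_i)$. Averaging over the active cells, we get
\[\bI(Y;X+W_{i-1}\mid X+W_i)\geq\tfrac34a_{u_i}-K\epsilon_i\]
for an absolute constant $K$. The left side equals $\bH(Y\mid X+W_i)-\bH(Y\mid X+W_{i-1})$. Summing over $i$ gives $\bH(Y)\geq\frac34A-K(\Delta+2\bH(Y)-A)$. Rearranging proves the lemma, since $(2K+1)/(K+3/4)<2$.
\end{proof}

\section{The upper bound for sparse norms}\label{sec:upper}

In this section we prove Proposition~\ref{prop:upper}. Fix a sparse norm and the relevant $c\in[2,5/2]$. The function $g(x)=x-c\log(x+10)$ has $g'\geq1/2$ on $[0,\infty)$. We must bound $\ad(S)-dg(\log|S|)$ by a constant. We may assume that this quantity is nonnegative, that no nonempty subset of $S$ has a larger value, and then that $n=|S|$ is large. Keep the notation of Section~\ref{sec:entropy}, and put $\ell=\log m$.

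The maximality of $S$ makes its unit distance graph an expander. Indeed, if $A\subset S$ and $0<|A|\leq n/2$, then $\ad(A)\leq\ad(S)-1$ and $\ad(S\setminus A)\leq\ad(S)$. So at least $|A|/2$ edges leave $A$. Integrating this over the level sets of a function $f\colon S\to\R$ with median $\mu$ gives
\begin{equation}\label{eq:poincare}
\E|f(X)-\mu|\leq\frac2n\sum_{\text{edges }xy}|f(x)-f(y)|.
\end{equation}

Let $\cU$ contain one vector from each pair $\pm u$ of unit vectors in $S-S$. Then $a(\cU)=\ad(S)\geq dm-O(\ell)$. By Theorem~\ref{thm:edmonds}, $\cU$ splits into independent sets $\cU_1,\ldots,\cU_d$. Each has weight at most $m$ by \eqref{eq:basic}, so
\begin{equation}\label{eq:tight}
a(\cU_j)\geq m-O(\ell)\qquad\text{for all }j.
\end{equation}
For $I\subset\cU_j$, the set $\cU_j\setminus I$ is independent modulo $\spn I$. Thus \eqref{eq:basic} also gives
\begin{equation}\label{eq:subset}
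a(I)\leq\phi(\spn I)\leq a(I)+O(\ell).
\end{equation}

The weights may vary widely, so we sort the vectors by weight. Put $\cU(t)=\{u\in\cU:a_u>t\}$ and $\cU_j(t)=\cU_j\cap\cU(t)$. A basis of $\spn\cU$ chosen greedily by decreasing weight has weight $\int_0^\infty\dim\spn{\cU(t)}\,dt$, so this integral is at most $m$. Hence
\[\int_0^\infty\sum_{j=1}^d\bigl(\dim\spn{\cU(t)}-|\cU_j(t)|\bigr)\,dt\leq dm-a(\cU)=O(\ell),\]
and every summand is nonnegative. Fix $\eta>0$ with $(2-\eta_0)(1+\eta)^2<2$. For each $i\in\Z$, choose $t_i\in[(1+\eta)^i,(1+\eta)^{i+1})$ at which the integrand is $O(\ell/t_i)$. The sets $\cU(t_i)\setminus\cU(t_{i+1})$ are called \emph{bands}.

In the next three lemmas we fix a nonempty band $P=\cU(t)\setminus\cU(t')$ and put $b=\ell/t$. Note that any $O(b)$ vectors of $\cU\setminus\cU(t')$ have total weight $O(\ell)$.

\begin{lemma}\label{lem:structure}
There are a subspace $L\supset\cU(t')$ with $d\dim L-|\cU(t')|=O(b)$ and disjoint tuples $(u_{i1},\ldots,u_{id})$, $i\in[k]$, with the following properties. We have $u_{ij}\in(P\cap\cU_j)\setminus L$, the space $L+\spn{u_{ij}}$ does not depend on $j$, and the tuples contain all but $O(b)$ vectors of $P$.
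\end{lemma}

\begin{proof}
Put $E=\spn{\cU(t')}$, $E'=\spn{\cU(t)}$, $N=\dim E'/E$, and $P_j=P\cap\cU_j$. The choice of $t$ and $t'$ gives $|P_j|=N+O(b)$. Extend $\cU_1$ to a basis of $\spn\cU$, and let $\pi$ be the coordinate projection onto $\spn{P_1}$. Set $L_0=E+(\mathrm{id}-\pi)E'$. The space $\spn{\cU_1(t)}$ has codimension $O(b)$ in $E'$ and is mapped into $E$ by $\mathrm{id}-\pi$. So $\dim L_0/E=O(b)$.

Fix $j\geq2$. Let $R$ be the matrix with rows indexed by $P_1$ whose columns are the vectors $\pi u$ for $u\in P_j$. These columns and $L_0$ together span a space containing $\cU_j(t)$, so $R$ has rank at least $N-O(b)$.

Choose $J\subset P_1$ and disjoint $I,I'\subset P_j$, all of the same size $s$, such that the submatrices $R[J,I]$ and $R[J,I']$ are invertible and $s\geq0$ is maximal. Let $W$ be spanned by the basis vectors outside $J$. Then $I$ and $I'$ are each independent modulo $W$, and
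\[\bH(X+W)\leq m-a(\cU_1\setminus J)\leq t's+O(\ell).\]
Lemma~\ref{lem:two} and \eqref{eq:subset} give $2ts\leq(2-\eta_0)t's+O(\ell)$. As $t'\leq(1+\eta)^2t$, it follows that $s=O(b)$.

Take a row outside $J$. Subtracting combinations of the rows in $J$ produces a row $r$ that vanishes on $I$ and a row $r'$ that vanishes on $I'$. If $r(q)\neq0$ and $r'(q')\neq0$ for distinct columns $q,q'\notin I\cup I'$, then we can enlarge $J,I,I'$, contrary to maximality. So one of $r,r'$ has at most one nonzero entry outside $I\cup I'$. Therefore $R=R_0+R_1$, where each row of $R_1$ has at most one nonzero entry, and each row of $R_0$ is a combination of the rows in $J$ and the coordinate vectors of $I\cup I'$. In particular, $R_0$ has rank at most $3s$.

It follows that $R_1$ has at least $N-O(b)$ nonzero columns. They have disjoint supports in a set of $N+O(b)$ rows, so all but $O(b)$ columns have exactly one nonzero entry. Let $L$ be spanned by $L_0$ and the columns of the matrices $R_0$ for $j=2,\ldots,d$. Then $\dim L/E=O(b)$, which gives the claimed dimension bound. For each $j$, all but $O(b)$ vectors of $P_j$ are congruent modulo $L$ to nonzero multiples of distinct vectors of $P_1$. Form one tuple from each vector of $P_1\setminus L$ that is matched for every $j$. Since $|P_1\cap L|\leq\dim L-|\cU_1(t')|=O(b)$, these tuples miss $O(b)$ vectors.
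\end{proof}

\begin{lemma}\label{lem:near}
Let $\cU(t')\subset A\subset\cU$, and let $W\supset A$ be a subspace with $d\dim W-|A|=O(b)$. Then:
\begin{enumerate}[(a)]
\item $\phi(W)\leq a(A\cap\cU_j)+O(\ell)$ for every $j$;
\item some $G\subset\cU\setminus W$ contains all but $O(b)$ vectors of $\cU\setminus A$ and has $\sum_{u\in G}\delta(u,W)=O(\ell)$;
\item $\sum_{u\in I}\delta(u,W)=O(\ell)$ for every $I\subset\cU$ of size $O(b)$ that is independent modulo $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $A_j=A\cap\cU_j$ has size at most $\dim W$, and hence at least $\dim W-O(b)$. So deleting $O(b)$ vectors from $\cU_j\setminus A$ leaves a set $I_j$ that is independent modulo $W$. By \eqref{eq:tight}, $a(A_j)+a(I_j)\geq m-O(\ell)$. Now \eqref{eq:basic} gives
\[\bigl(\phi(W)-a(A_j)\bigr)+\sum_{u\in I_j}\delta(u,W)\leq O(\ell).\]
Both terms are nonnegative, which proves (a) and (b). For (c), extend $I$ by all but at most $|I|$ vectors of $I_1$ to a set that is independent modulo $W$. This set has weight at least $a(I_1)-O(\ell)$, so the same argument applies to it.
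\end{proof}

We now use expansion to show that most directions are used either almost everywhere in $S$ or almost nowhere.

\begin{lemma}\label{lem:homog}
We have $\sum_{u\in P}\min(a_u,|1-a_u|)=O(\ell^2)$.
\end{lemma}

\begin{proof}
Call $f\colon S\to\R$ \emph{concentrated} if $\E|f(X)-\mu|=O(\ell)$ for some constant $\mu$, which may then be taken to be a median. Fix $j$ and write $\chi_i=\chi_{u_{ij}}$. We claim that $\sum_{i\in T}\chi_i$ is concentrated, uniformly in $T\subset[k]$.

Let $A$ consist of $\cU(t')$ and all vectors in the tuples indexed by $T$. The space $W_0=L+\spn{u_{i1}:i\in T}$ contains $A$ and satisfies $d\dim W_0-|A|=O(b)$. Choose $W\supset W_0$ to maximize $|\cU\cap W|-(d+1)\dim W$. Since the norm is sparse,
\[d\dim W\geq|\cU\cap W|\geq|A|+(d+1)\dim W/W_0.\]
Thus $\dim W/W_0=O(b)$, and Lemma~\ref{lem:near} applies to $W$. By the maximality of $W$ and Theorem~\ref{thm:edmonds}, $\cU\setminus W$ splits into $d+1$ sets that are independent modulo $W$. We can therefore handle the vectors missed in Lemma~\ref{lem:near}(b) by $d+1$ applications of part (c), and conclude that
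\[\sum_{u\in\cU\setminus W}\delta(u,W)=O(\ell).\]

The function $\rho_W$ is constant along $u$-edges with $u\in W$. For $u\notin W$, the function $\rho_{W+\spn u}-\chi_u$ is constant along $u$-edges. Each point lies on at most two such edges, so Lemma~\ref{lem:local}(a) shows that the changes of $\rho_W$ along $u$-edges have total size $O(\delta(u,W)n)$. By \eqref{eq:poincare}, $\rho_W$ is concentrated.

Put $A_j=A\cap\cU_j$. The function $\rho_W-\rho_{\spn{A_j}}$ is nonnegative, and has mean $O(\ell)$ by Lemma~\ref{lem:near}(a) and \eqref{eq:subset}. Adding the vectors of $A_j$ one at a time and using Lemma~\ref{lem:local}(a), we also have
\[\E\Bigl|\rho_{\spn{A_j}}(X)-\sum_{u\in A_j}\chi_u(X)\Bigr|=O\bigl(\phi(\spn{A_j})-a(A_j)\bigr)=O(\ell).\]
Hence $\sum_{u\in A_j}\chi_u$ is concentrated. Subtracting the same function for $T=\emptyset$ proves the claim.

It follows that $\sum_i\epsilon_i\chi_i$ is concentrated for every choice of signs $\epsilon_i$. Let $Q(x,y)=\sum_i|\chi_i(x)-\chi_i(y)|$, and let $X'$ be an independent copy of $X$. Averaging over the signs, Khintchine's inequality gives $\E\sqrt{Q(X,X')}=O(\ell)$. So for some $y\in S$ every median of $Q(\cdot,y)$ is $O(\ell^2)$. But $Q(\cdot,y)$ is itself a signed sum of the $\chi_i$ plus a constant, so it is concentrated. Therefore
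\[\sum_i\min(\E\chi_i,1-\E\chi_i)\leq\E Q(X,y)=O(\ell^2).\]
Lemma~\ref{lem:local}(a) gives $\E\chi_u=a_u+O(\delta(u,\{0\}))$, and $\sum_{u\in\cU_j}\delta(u,\{0\})=O(\ell)$ by \eqref{eq:basic} and \eqref{eq:tight}. Sum over $j$, and recall that the vectors of $P$ outside the tuples have total weight $O(\ell)$.
\end{proof}

To sum over the bands, we must discard the very light vectors. We do this by conditioning on a few random coordinates, as in correlation rounding \cite{RT12}.

\begin{lemma}\label{lem:light}
The vectors $u\in\cU$ with $a_u\leq2^{-\ell^3-1}$ have total weight $O(m/\ell)$.
\end{lemma}

\begin{proof}
Fix $j$ and order $\cU_j$ uniformly at random as $u_1,\ldots,u_N$. The numbers
\[\epsilon_i=\E\,\delta(u_i,\spn{u_1,\ldots,u_{i-1}})\]
are nondecreasing by Lemma~\ref{lem:super} and symmetry, and their sum is $O(\ell)$ by \eqref{eq:subset}. Put $\theta=\ell^2/m$, $i=N-\lfloor\theta N\rfloor$, and $I=\{u_1,\ldots,u_i\}$. Then $i\epsilon_i=O(\ell/\theta)$ and $\E a(\cU_j\setminus I)\leq\theta m$. By Markov's inequality, we can fix $I$ so that
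\[\sum_{u\in I}\delta(u,\spn{I\setminus\{u\}})=O(m/\ell)\qquad\text{and}\qquad a(\cU_j\setminus I)=O(\ell^2).\]

All the pairs $(u,\spn{I\setminus\{u\}})$ have the same cells. Call a cell small if it has fewer than $2^{-\ell^3}n$ points. Since $\bH(X+\spn I)\leq m-a(I)=O(\ell^2)$, the small cells contain an $O(1/\ell)$ fraction of $S$. Applying \eqref{eq:basic} to a cell in place of $S$ shows that its edges with directions in $I$ have average degree at most $m$. So the small cells contribute $O(m/\ell)$ to $a(I)$. If $a_u\leq2^{-\ell^3-1}$, then every cell that is active for $u$ is small, because active cells have $a_C>1/2$. The other cells therefore contribute $O(\delta(u,\spn{I\setminus\{u\}}))$ to $a_u$. Adding these bounds proves the lemma.
\end{proof}

The last ingredient says that a set with many almost periods is large. It uses a standard triangulation bound for sumsets (see \cite{MR10}).

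\begin{lemma}\label{lem:periods}
Let $\kappa\in\{1,2\}$ and $0<\epsilon\leq1/10$. Let $F,Z\subset\R^d$ be finite and nonempty, and suppose the real affine span of $Z$ has dimension at least $\kappa$. If $|F\setminus(F-v)|\leq\epsilon|F|$ for all $v\in Z$, then $|F|=\Omega(|Z|\epsilon^{-\kappa})$.
\end{lemma}

\begin{proof}
Put $q=\lfloor1/(2\epsilon)\rfloor$. Every sum $v$ of $q$ elements of $Z$ has $|F\cap(F-v)|\geq|F|/2$. Since $\sum_v|F\cap(F-v)|=|F|^2$, there are at most $2|F|$ such sums. Project $Z$ generically to $\R^\kappa$ and triangulate its image, obtaining at least $|Z|-\kappa$ simplices with disjoint interiors. The interior of the $q$-fold dilate of each simplex contains $\binom{q-1}\kappa$ sums of $q$ of its vertices. Thus $(|Z|-\kappa)\binom{q-1}\kappa\leq2|F|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Only $O(\ell^3)$ bands contain vectors of weight above $2^{-\ell^3-1}$. By Lemmas~\ref{lem:homog} and~\ref{lem:light}, the vectors of weight at most $1/2$ have total weight $o(m)$. The others lie in $O(1)$ bands. So we can fix a band $P$ with $t=\Theta(1)$ and $|P|=\Theta(m)$. For this band $b=O(\ell)$, and Lemma~\ref{lem:homog} gives $\sum_{u\in P}|1-a_u|=O(\ell^2)$. Take $L$ and the tuples from Lemma~\ref{lem:structure}, and apply Lemma~\ref{lem:near}(b) with $W=L$ and $A=\cU(t')$. After discarding $o(m)$ tuples, we have
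\begin{equation}\label{eq:good}
|1-a_{u_{ij}}|\leq m^{-1/2}\qquad\text{and}\qquad\delta(u_{ij},L)\leq m^{-1/2}\qquad\text{for all }i,j.
\end{equation}

We first replace $L$ by a subspace of bounded dimension. For each $i$, the pairs $(u_{ij},L)$ have the same cells. By \eqref{eq:good}, all but an $O(m^{-1/2})$ fraction of $S$ lies in cells that are active for every $j$. By Lemma~\ref{lem:local}(c), we may change the signs of the $u_{ij}$ so that
\[v_{ij}:=u_{ij}-u_{i1}\in L\qquad\text{and}\qquad|S\setminus(S-v_{ij})|=O(m^{-1/2}n).\]
For $j\geq2$ we have $v_{ij}\neq0$, and every coset of $\spn{v_{ij}}$ that meets $S$ contains a point of $S\setminus(S-v_{ij})$. Hence $\phi(\spn{v_{ij}})\geq\ell/2-O(1)$. Let $V\subset L$ be the span of all the $v_{ij}$, and let $r=\dim V$. Deleting at most $r$ vectors from $\cU_j$ leaves a set $I_j$ that is independent modulo $V$. Two applications of \eqref{eq:basic} give
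\[r(\ell/2-O(1))\leq\phi(V)\leq m-a(I_1)\leq O(\ell)+2r.\]
Thus $r=O(1)$.

Discard the $O(1)$ tuples outside $I_1\times\cdots\times I_d$, and let $k=\Theta(m)$ be the number that remain. Put $\Delta=\sum_{i,j}\delta(u_{ij},V)$. Summing \eqref{eq:basic} over the sets $I_j$ gives
\begin{equation}\label{eq:final}
\ad(S)\leq dm-d\phi(V)-\Delta+O(1).
\end{equation}
In particular $\Delta=O(\ell)$. It remains to bound $\phi(V)$ from below in terms of $\Delta$.

Call the sets $S\cap(x+V)$, $x\in S$, \emph{fibers}. For each $i$, the pairs $(u_{ij},V)$ have the same cells, and their layers are the fibers. Say that $i$ is active at a fiber $F$ if the cell containing $F$ is active for every $j$. Define
\[\beta(F)=\sum_{i\text{ active at }F}\ \sum_{j=2}^d\frac{|F\setminus(F-v_{ij})|}{|F|}.\]
Let $F_X$ be the fiber containing $X$. Lemma~\ref{lem:local}(c) gives $\E\beta(F_X)=O(\Delta)$. Since $\delta(u_{ij},V)\leq\delta(u_{ij},L)$, it follows from \eqref{eq:good} that each $i$ is active at $F_X$ with probability $1-O(m^{-1/2})$. Call $F$ \emph{good} if at least $k/2$ indices are active at it and $\beta(F)\leq m^{2/3}$. By Markov's inequality, $F_X$ is good with probability $1-O(m^{-1/2})$.

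Let $F$ be good, and put $\epsilon=4(1+\beta(F))/k=o(1)$. At least $k/4$ indices $i$ satisfy $|F\setminus(F-v_{ij})|\leq\epsilon|F|$ for all $j\in[d]$. Let $Z$ be the set of all $v_{ij}$ for these indices, including $v_{i1}=0$. We make two observations.
\begin{itemize}
\item If $d\geq3$, then $Z$ is not contained in a line, because $u_{i1},u_{i2},u_{i3}$ are distinct points of a strictly convex sphere. So Lemma~\ref{lem:periods} applies with $\kappa=2$. If $d=2$, it applies with $\kappa=1$.
\item Suppose the unit distance graph has no $K_{d,M}$. The point $u_{i1}$ is adjacent to the $d$ distinct points $-v_{i1},\ldots,-v_{id}$, so each tuple $(v_{i2},\ldots,v_{id})$ occurs for fewer than $M$ indices. Hence $|Z|^{d-1}\geq k/(4M)$. For $d=2$ this always applies with $M=3$, as two translates of a strictly convex curve share at most two points.
\end{itemize}
In every case of the proposition, with constants now allowed to depend on $M$ where it is used, we get
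\[\log|F|\geq c\ell-2\log(1+\beta(F))-O(1).\]
Other fibers have $\log|F|\geq0$. By Jensen's inequality,
\[\phi(V)=\E\log|F_X|\geq c\ell-2\log(1+\Delta)-O(1).\]
Substituting this in \eqref{eq:final} gives
\[\ad(S)\leq d(m-c\ell)+2d\log(1+\Delta)-\Delta+O(1)\leq dg(m)+O(1).\qedhere\]
\end{proof}

\section{Norms with and without \texorpdfstring{$K_{d,m}$}{Kdm}'s}\label{sec:kdm}

We first construct the extremal norm for Theorem~\ref{thm:main}. We use Gabrielov's uniform finiteness theorem \cite[Theorem 3.14]{BM88}: the fibers of a compact semianalytic set under a coordinate projection have a uniformly bounded number of connected components.

\begin{proof}[Proof of Proposition~\ref{prop:analytic}]
Let
\[f(x)=\|x\|_2^2+\sigma\sum_\alpha\xi_\alpha\frac{x^\alpha}{\alpha!},\]
where $\alpha$ ranges over multi-indices of even total degree and the $\xi_\alpha$ are independent and uniform in $[-1,1]$. This function is even and real-analytic. Fix $\sigma>0$ so small that, on the Euclidean ball of radius $2$, $f$ always has positive definite Hessian and is within $1/2$ of $\|x\|_2^2$. Then $B=\{x:\|x\|_2\leq2,\ f(x)\leq1\}$ is a strictly convex unit ball, with real-analytic boundary $\{x:\|x\|_2<2,\ f(x)=1\}$.

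We claim that $\nm_B$ is almost surely sparse. Fix $r\geq1$, put $k=dr+1$, and fix rational linear combinations $u_1(y),\ldots,u_k(y)$ of variables $y_1,\ldots,y_r\in\R^d$. Let $\Omega\subset\R^{dr}$ be the open set where these $k$ vectors are non-overlapping and have Euclidean length less than $2$. Condition on all coefficients of degree above $2k$, and let $\xi\in\R^N$ list the others. Even polynomials of degree at most $2k$ take arbitrary values at $k$ non-overlapping points, as one sees by interpolating in the square of a generic linear form. Thus
\[(y,\xi)\mapsto\bigl(f(u_1(y)),\ldots,f(u_k(y))\bigr)\]
is a submersion on $\Omega\times\R^N$. The preimage of $(1,\ldots,1)$ is a manifold of dimension $N-1$, so its projection to $\R^N$ has measure zero. There are countably many choices of $r$ and the linear combinations, which proves the claim.

Fix a sparse outcome. The set of $(z_2,\ldots,z_d,p)$ with $p,p+z_2,\ldots,p+z_d\in\partial B$ is compact and semianalytic. So for some $M$, each fiber over $(z_2,\ldots,z_d)$ has fewer than $M$ components. When $0,z_2,\ldots,z_d$ are distinct, every component is a single point by Lemma~\ref{lem:continuum}. Hence any $d$ distinct points have fewer than $M$ common neighbors.
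\end{proof}

In contrast, for $d\geq3$ a typical unit distance graph contains every $K_{d,m}$ \cite[Theorem 1.5]{GST24}. We adapt the perturbed paraboloid used in that proof so that the side of size $d$ becomes a planar lattice polygon of bounded width.

\begin{proof}[Proof of Proposition~\ref{prop:typical}]
Fix $m$. We find a dense open set of unit balls with $dm$ non-overlapping unit vectors covered by $m$ translates of a box of rank $2$ and width $d^2$. Intersecting these sets over $m$, Lemma~\ref{lem:box} then shows that most norms have $D(d^4m^22^m)\geq d(m-2)$ for all $m$. The proposition follows by Lemma~\ref{lem:all-n}.

Write points of $\R^d$ as $(t,y,s)$, where $y=(y_3,\ldots,y_d)\in\R^{d-2}$. Let $\psi$ be a smooth function supported in $(-1/2,1/2)$ and equal to $1$ near $0$. For small $\sigma>0$, the function
\[f(t,y)=1+t^2+\|y\|_2^2+\sigma\sum_{j=3}^d\psi(t-j)\sin(\pi y_j)\]
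is positive and convex on $\R^{d-1}$. Put $z_j=(j,0,j^2)$ for $j\in[d]$. The point $(t,y,s)+z_j$ lies on the graph of $f$ exactly when $G_j:=f(t+j,y)-s-j^2$ vanishes. For $t$ near $0$,
\[G_1=1+2t+t^2+\|y\|_2^2-s,\qquad G_2-G_1=2t,\]
and
\[G_j-G_1-(j-1)(G_2-G_1)=\sigma\sin(\pi y_j)\qquad\text{for }j\geq3.\]
So for each $y\in\Z^{d-2}$, the point $(0,y,1+\|y\|_2^2)$ is a zero of $(G_1,\ldots,G_d)$ with invertible Jacobian. Choose $m$ of these zeros $p_1,\ldots,p_m$. The $dm$ points $p_i+z_j$ are distinct.

Polytopes are dense in $\cB_d$. Let $B$ be one. After a linear change of coordinates, it has a facet in the hyperplane $s=-1$ with $-e_d$ in its relative interior. Define $A_\epsilon(t,y,s)=(\epsilon t,\epsilon y,-1+\epsilon^3s)$, and let $K_\epsilon$ be the image of the epigraph of $f$ under $A_\epsilon$. As $\epsilon\to0$, the function $\epsilon^3f(\cdot/\epsilon)$ tends to zero uniformly on bounded sets. Hence the unit balls $B_\epsilon=B\cap K_\epsilon\cap(-K_\epsilon)$ tend to $B$.

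For small $\epsilon>0$, the points $A_\epsilon(p_i+z_j)$ lie in the interior of $B\cap(-K_\epsilon)$ and have negative last coordinate. Near them, $\partial B_\epsilon$ agrees with the smooth hypersurface $\partial K_\epsilon$, so $\nm_{B_\epsilon}$ is smooth and its gradient is a nonzero normal vector. Put $z_j'=j\epsilon e_1+j^2\epsilon^3e_d$. It follows that for $B'=B_\epsilon$, the map
\[\Psi_{B'}(p)=\bigl(\|p+z_j'\|_{B'}-1\bigr)_{j=1}^d\]
has a zero with invertible Jacobian at each $A_\epsilon(p_i)$. Its Brouwer degree on a small ball around each of these points is $\pm1$. Since $\Psi_{B'}\to\Psi_{B_\epsilon}$ uniformly on compact sets as $B'\to B_\epsilon$, the degrees are unchanged for all $B'$ in a neighborhood of $B_\epsilon$. For such $B'$, the map $\Psi_{B'}$ has a zero $p_i'$ in each ball. If the balls are small enough, the unit vectors $p_i'+z_j'$ are non-overlapping. They are covered by $m$ translates of the box of width $d^2$ generated by $\epsilon e_1$ and $\epsilon^3e_d$. The union of these neighborhoods, over all $B$ and all small $\epsilon$, is the required dense open set.
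\end{proof}

\end{document}
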